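\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\N^\N}
\newcommand{\ACCN}{\mathsf{ACC}_\N}
\newcommand{\DIS}{\mathsf{DIS}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\leW}{\leq_{\mathrm W}^*}
\newcommand{\ltW}{<_{\mathrm W}^*}
\newcommand{\eqW}{\equiv_{\mathrm W}^*}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\cone}[1]{\llbracket #1\rrbracket}
\newcommand{\hash}{\#}
\newcommand{\cc}{\mathfrak c}
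\newcommand{\qq}{\mathfrak q_0}
\newcommand{\Disc}{\mathcal D}
\DeclareMathOperator{\dom}{dom}

\title{Least Discontinuous Problems on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mourad proved that a multivalued function (a problem) on Baire space lies above $\ACCN^\alpha$ in the continuous Weihrauch degrees if and only if it is discontinuous on a set whose points have Cantor--Bendixson rank at most $\alpha$. We remove the restriction to scattered sets. A problem lies above some $\ACCN^\alpha$ if and only if it is discontinuous on some countable set, and if and only if it is not reducible to a densely realized problem. Every discontinuous problem with domain $A$ lies above some $\ACCN^\alpha$ exactly when every function on $A$ is piecewise continuous. This holds for all sets of size less than the cardinal $\qq$, and that bound is optimal.

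We also show that Brattka's discontinuity problem $\DIS$ is the infimum of the $\omega_1$-chain of problems $\ACCN^\alpha$. From this we determine all sets $A$ that carry a least discontinuous problem: they are the scattered sets with a point of greatest rank. The results are theorems of ZFC and need no definability assumptions.
\end{abstract}

\tableofcontents

\section{Introduction and Contents}
\subsection{Summary of Main Results}

A discontinuous function on Baire space is already discontinuous on a convergent sequence. For a problem, a larger set may be needed, and how large it must be is reflected in continuous Weihrauch reducibility $\leW$. Pauly and Sold\`a \cite{PS} showed that $P$ is discontinuous on a convergent sequence if and only if $\ACCN\leW P$, and that this is also equivalent to $P$ lying above a discontinuous problem with codomain $\N$. Mourad \cite{Mourad} extended the first equivalence to every countable ordinal $\alpha$. He introduced the problem $\ACCN^\alpha$, which allows $\alpha$ attempts at $\ACCN$, and proved that it is the least problem that is discontinuous on a set whose points have Cantor--Bendixson rank at most $\alpha$.

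These theorems concern scattered sets. They give no lower bound for a discontinuous problem whose domain is, say, a copy of the rationals. In this paper we treat all subsets of Baire space.

Call $A\subset\B$ \emph{tame} if every function $f:A\to\B$ is piecewise continuous, meaning that $A$ is a countable union of relatively closed sets on each of which $f$ is continuous. Countable sets are tame. A problem is \emph{densely realized} \cite{BHK} if each of its solution sets is dense in $\B$.

\begin{MainTheorem}\label{Thm:Problems}
Let $P:\subset\B\tto\B$ be a problem. The following are equivalent.
\begin{enumerate}
\item\label{P:countable} $P|_A$ is discontinuous for some countable $A\subset\dom(P)$.
\item\label{P:tame} $P|_A$ is discontinuous for some tame $A\subset\dom(P)$.
\item\label{P:acc} $\ACCN^\alpha\leW P$ for some countable ordinal $\alpha$.
\item\label{P:closed} $Q\leW P$ for some discontinuous problem $Q$ whose solution sets are closed.
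\item\label{P:dense} There is no densely realized problem $R$ with $P\leW R$.
\end{enumerate}
\end{MainTheorem}

Condition~\ref{P:closed} plays the role that the codomain $\N$ plays in the theorem of Pauly and Sold\`a. Mourad observed that a densely realized problem lies above no $\ACCN^\alpha$. Condition~\ref{P:dense} says that, up to reducibility, there is no other obstruction.

The class of tame sets in Theorem~\ref{Thm:Problems} cannot be enlarged by a single set. This remains so if the hierarchy is replaced by Brattka's discontinuity problem $\DIS$ \cite{Brattka}, which lies below all of it.

\begin{MainTheorem}\label{Thm:Domains}
Let $A\subset\B$. The following are equivalent.
\begin{enumerate}
\item\label{D:tame} $A$ is tame.
\item\label{D:acc} For every discontinuous $P$ with domain $A$ there is a countable $\alpha$ with $\ACCN^\alpha\leW P$.
\item\label{D:dis} For every discontinuous $P$ with domain $A$ we have $\DIS\leW P$.
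\end{enumerate}
The least cardinality of a set for which these conditions fail is $\qq$.
\end{MainTheorem}

Here $\qq$ is the least size of a set of reals that is not a $Q$-set. It is uncountable, and under Martin's axiom it equals $\cc=2^{\aleph_0}$. The last sentence of the theorem follows from the equivalence and a result of Banakh \cite{Banakh}.

Next we identify the end of the hierarchy.

\begin{MainTheorem}\label{Thm:Infimum}
Let $P:\subset\B\tto\B$ be a problem. The following are equivalent.
\begin{enumerate}
\item $P\leW\ACCN^\alpha$ for every countable ordinal $\alpha$.
\item $P\leW\DIS$.
\end{enumerate}
\end{MainTheorem}

Thus the strictly descending chain $(\ACCN^\alpha)_{\alpha<\omega_1}$ has an infimum, and the infimum is $\DIS$. We use this to decide, for every domain, whether a least discontinuous problem exists.

\begin{MainTheorem}\label{Thm:Least}
Let $A\subset\B$ be nonempty. The following are equivalent.
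\begin{enumerate}
\item Among the discontinuous problems with domain $A$ there is a $\leW$-least one.
\item $A$ is scattered and has a point of greatest Cantor--Bendixson rank.
\end{enumerate}
If the greatest rank is $\alpha$, then the least problem is equivalent to $\ACCN^\alpha$.
\end{MainTheorem}

Theorem~\ref{Thm:Infimum} is proved in Section~\ref{Sec:Hierarchy}, Theorem~\ref{Thm:Problems} in Section~\ref{Sec:Tame}, and Theorems~\ref{Thm:Domains} and~\ref{Thm:Least} in Section~\ref{Sec:Least}. Corollary~\ref{Cor:Pointwise} is a pointwise form of Theorem~\ref{Thm:Problems}. When there is no least problem one can still ask for a greatest lower bound. Theorem~\ref{Thm:Bounds} computes it for every $A$ that is tame or of size $\cc$. We do not determine it for the remaining sets, which exist only if $\qq<\cc$.

\subsection{Earlier Work on Weakly Discontinuous Problems}

\subsubsection{The Discontinuity Problem}

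Schr\"oder asked whether there is a least discontinuous problem (see \cite{Brattka}). Using the Wadge games of Nobrega and Pauly \cite{NP}, Brattka \cite{Brattka} showed that $\DIS$ is such a problem in $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$, while in ZFC there are discontinuous problems that do not lie above $\DIS$. Theorem~\ref{Thm:Domains} identifies the domains on which his dichotomy holds in ZFC. Proposition~\ref{Prop:Continuum} uses a transfinite recursion of the same kind as his, with an arbitrary discontinuous problem in place of $\DIS$. It shows that in ZFC no discontinuous problem is least.

\subsubsection{Continuous Selections}

A continuous realizer of a problem on Baire space is a continuous selection of a set-valued map, and Section~\ref{Sec:Tame} draws on ideas from selection theory. Michael proved that a lower semicontinuous map with nonempty values in $\B$, defined on a subset of $\B$, has a continuous selection if its values are closed \cite{Michael56} or its domain is countable \cite{Michael81}. Repov\v s, Tsaban and Zdomskyy \cite{RTZ} study which uncountable domains allow such selections. Corollary~\ref{Cor:Selection} gives an exact answer for maps into Baire space.

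The idea of passing to a lower semicontinuous submap appears in Brown's work on derived mappings \cite{Brown}, and in the theorem of Brattka and Hertling \cite{BH} that a closed-valued problem is continuous if and only if it has such a submap. Pauly and Ziegler \cite{PZ} give a related hierarchy of continuity conditions for compact relations. What we add here is Proposition~\ref{Prop:Submap}: an arbitrary problem with no such submap lies above some $\ACCN^\alpha$.

\section{Background}
\subsection{Notation}

We work in ZFC and mostly follow the notation of \cite{Mourad}. The relation $\sigma\sqsubset\tau$ means that $\sigma$ is an initial segment of $\tau$, possibly equal to it. The empty string is $\lambda$, the first $t$ entries of $p$ form the string $p|_t$, and $\cone\sigma$ is the set of infinite extensions of $\sigma$. We use an extra symbol $\hash$ and regard $(\N\cup\{\hash\})^\N$ as a copy of $\B$. Countable products of copies of $\B$ are treated in the same way.

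A \emph{problem} $P$ consists of a set $\dom(P)\subset\B$ of instances and a set $P(p)\subset\B$ of solutions for each instance $p$. As in \cite{Mourad}, $P(p)$ may be empty. We write $P|_A$ for the restriction of $P$ to the instances in $A$. For $h:A\to\dom(P)$, the problem $P\circ h$ has domain $A$ and solution sets $P(h(a))$.

A \emph{position} is a pair $s=(\sigma,\rho)$ of finite strings. It determines the problem $P[s]=P[\sigma,\rho]$ given by
\[
\dom(P[\sigma,\rho])=\dom(P)\cap\cone\sigma,\qquad P[\sigma,\rho](p)=P(p)\cap\cone\rho .
\]
This is the task left to a solver who has read $\sigma$ and written $\rho$. Our two main arguments both rest on the fact that there are only countably many positions.

\subsection{Weihrauch Reducibility}

See \cite{BGP} for a survey. A problem $P$ is \emph{continuous} if it has a continuous \emph{realizer}, that is, a continuous $F:\dom(P)\to\B$ with $F(p)\in P(p)$ for all $p$. An instance $p$ is a \emph{point of discontinuity} of $P$ if $P|_{\cone\sigma}$ is discontinuous for every $\sigma\sqsubset p$.

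We write $P\leW Q$ if there are a continuous forward function $\Phi:\dom(P)\to\dom(Q)$ and a continuous partial backward function $\Psi$ such that $\Psi(p,q)\in P(p)$ whenever $p\in\dom(P)$ and $q\in Q(\Phi(p))$. In that case
\begin{equation}\label{eq:restrict}
P|_A\leW Q\circ(\Phi|_A)\leW Q|_{\Phi(A)}\qquad\text{for all }A\subset\dom(P).
\end{equation}
The continuous problems are those below the identity $\id$, and $\id$ is below every problem with nonempty domain. A problem with an unsolvable instance is above every problem.

A sequence of problems $P_n$ has an infimum $\bigsqcap_nP_n$. Its instances are the sequences $(p_n)_n$ with $p_n\in\dom(P_n)$, and a solution is a pair $(n,q)$ with $q\in P_n(p_n)$.

For $x\in(\N\cup\{\hash\})^\N$, let $u(x)$ be the finite or infinite sequence obtained by deleting every $\hash$. We use the discontinuity problem in the form
\[
\dom(\DIS)=(\N\cup\{\hash\})^\N,\qquad \DIS(x)=\{q\in\B: q\neq u(x)\}.
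\]
This is the problem $\neq_{\B}$ of \cite{PS}. Brattka's definition has a universal partial computable function in place of $u$. The two versions are equivalent, because $u$ is computable and the output of any computation can be padded with $\hash$'s. The problem $\DIS$ is discontinuous \cite{Brattka}, and it is clearly densely realized.

\begin{Lemma}\label{Lem:SmallDIS}
If $P\leW\DIS$ and $|\dom(P)|<\cc$, then $P$ is continuous.
\end{Lemma}
\begin{proof}
Let $\Phi,\Psi$ witness the reduction. Some $q\in\B$ differs from $u(\Phi(p))$ for every $p\in\dom(P)$. Then $p\mapsto\Psi(p,q)$ is a continuous realizer of $P$.
\end{proof}

\subsection{Topology of Baire Space}

Let $A^{(\alpha)}$ be the $\alpha$th Cantor--Bendixson derivative of the space $A$. A point has \emph{rank} $\alpha$ in $A$ if it lies in $A^{(\alpha)}\setminus A^{(\alpha+1)}$. The set $A$ is \emph{scattered} if every point has a rank. In that case $A$ and all its ranks are countable. Otherwise $A^{(\alpha)}\neq\emptyset$ for all $\alpha$. Each $A^{(\alpha)}$ is closed in $A$, and $U^{(\alpha)}=U\cap A^{(\alpha)}$ whenever $U$ is open in $A$.

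A set of reals is a \emph{$Q$-set} if each of its subsets is relatively $F_\sigma$.

\begin{Theorem}[Banakh \cite{Banakh}]\label{Thm:Banakh}
If $X\subset\mathbb R$ and $|X|<\qq$, then every function $X\to\mathbb R$ is piecewise continuous.
\end{Theorem}

\begin{Corollary}\label{Cor:q0}
The least cardinality of a subset of $\B$ that is not tame is $\qq$.
\end{Corollary}
\begin{proof}
Identify $\B$ with the irrationals. Sets of size less than $\qq$ are tame by Theorem~\ref{Thm:Banakh}. A tame set is a $Q$-set, since a subset with a piecewise continuous characteristic function is $F_\sigma$. So it suffices to find a non-$Q$-set of size $\qq$ inside $\B$. If $\qq=\cc$, take $\B$ itself. Otherwise take any non-$Q$-set of size $\qq$ and translate it off the rationals.
\end{proof}

Subsets of tame sets are tame, because a function on the subset can be extended arbitrarily.

\section{The \texorpdfstring{$\ACCN^\alpha$}{ACCN-alpha} Hierarchy}\label{Sec:Hierarchy}
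\subsection{Definition and Basic Properties}

For each countable $\alpha>0$ fix a nondecreasing cofinal function $\ell_\alpha:\N\to\alpha$. At successor ordinals we take the constant function, so $\ell_{\alpha+1}(j)=\alpha$ for all $j$. We say that a sequence $x$ \emph{rejects} $n\in\N$ \emph{at time} $j$ if $\hash^jn\sqsubset x$. Thus $x$ rejects at most one number.

\begin{Definition}[Mourad \cite{Mourad}]
The problem $\ACCN^0$ has the single instance $\hash^\N$, which has no solution. For $\alpha>0$, the instances of $\ACCN^\alpha$ are $\hash^\N$ and the sequences $\hash^jnw$ with $j,n\in\N$ and $w\in\dom(\ACCN^{\ell_\alpha(j)})$. A solution to an instance $x$ is a sequence $my$, with $m\in\N$ and $y\in(\N\cup\{\hash\})^\N$, such that either
\begin{itemize}
\item $x$ does not reject $m$, or
\item $x=\hash^jmw$ and $y=\hash^ky'$ for some $k\in\N$ and $y'\in\ACCN^{\ell_\alpha(j)}(w)$.
\end{itemize}
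\end{Definition}

By induction, $\dom(\ACCN^\alpha)$ is countable and the solution sets are open. For $\alpha>0$ they are nonempty. Every solution begins with a number, so in the second case $k$ and $y'$ are unique and depend continuously on $y$. We use the following results from \cite[Theorem~1 and Sections~3.1 and~4.1]{Mourad}.

\begin{Theorem}[Mourad]\label{Thm:Mourad}
Let $\alpha$ be a countable ordinal and let $P$ be a problem.
\begin{enumerate}
\item\label{M:chain} $\ACCN^\alpha$ is discontinuous, its degree does not depend on the functions $\ell_\beta$, and $\ACCN^\alpha\ltW\ACCN^\beta$ for all $\beta<\alpha$.
\item\label{M:main} $\ACCN^\alpha\leW P$ if and only if $P|_A$ is discontinuous for some $A\subset\dom(P)$ in which every point has rank at most $\alpha$. The set $A$ may be taken compact.
\item\label{M:point} If $P$ is discontinuous, then it has a point of discontinuity.
\end{enumerate}
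\end{Theorem}

The first part of the next lemma is also noted in \cite{Mourad}. We include a direct proof.

\begin{Lemma}\label{Lem:Below}
Let $\alpha$ be a countable ordinal.
\begin{enumerate}
\item\label{B:dis} $\DIS\leW\ACCN^\alpha$.
\item\label{B:closed} Some discontinuous problem $C_\alpha\leW\ACCN^\alpha$ has closed solution sets.
\end{enumerate}
\end{Lemma}
\begin{proof}
(\ref{B:dis}) We use induction on $\alpha$. The case $\alpha=0$ is trivial. For $\alpha>0$, let $\Phi_j,\Psi_j$ reduce $\DIS$ to $\ACCN^{\ell_\alpha(j)}$. Let $w^{[j]}$ be the result of overwriting the first $j$ numbers in $w$ (all of them, if there are fewer) by $\hash$. Put
\[
\Phi(\hash^\N)=\hash^\N,\qquad \Phi(\hash^jnw)=\hash^jn\,\Phi_j(w^{[j]}).
\]
For a solution $my$ to $\Phi(x)$, put
\[
\Psi(x,my)=\begin{cases}
m0^\N&\text{if $x$ does not reject $m$,}\\
m0^j\,\Psi_j(w^{[j]},y')&\text{if $x=\hash^jmw$, $y=\hash^ky'$ and $y'(0)\neq\hash$.}
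\end{cases}
\]
In the first case $u(x)$ does not begin with $m$. In the second, $u(x)=m0^jz$ would imply $u(w^{[j]})=z$, which is false for $z=\Psi_j(w^{[j]},y')$. So $\Psi(x,my)\neq u(x)$.

The function $\Phi$ is continuous. The function $\Psi$ is continuous where $x\neq\hash^\N$, because there the case and its parameters are locally constant. It is continuous where $x=\hash^\N$, because $\Psi(x',my)$ begins with $m0^t$ whenever $\hash^t\sqsubset x'$.

(\ref{B:closed}) Define $C_\alpha$ by the same recursion as $\ACCN^\alpha$, but require $k=j$ in the second case. By induction the solution sets are closed and $C_\alpha(x)\subset\ACCN^\alpha(x)$. Hence $C_\alpha$ is discontinuous. We reduce $C_\alpha$ to $\ACCN^\alpha$ by induction, with the identity as forward function. If $\Theta_j$ is the backward function for $\ell_\alpha(j)$, then in the two cases displayed above we output $m\hash^\N$ and $m\hash^j\Theta_j(w,y')$, respectively. This is a $C_\alpha$-solution, and continuity follows as before.
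\end{proof}

\subsection{The Infimum of the Hierarchy}

One can think of $\DIS$ as allowing infinitely many attempts at $\ACCN$, one for each entry of the solution. After the first attempt fails, a reduction to $\ACCN^{\alpha+1}$ leaves a position whose problem reduces to $\ACCN^\alpha$. We choose $\alpha$ so that every such problem also reduces to $\ACCN^{\alpha+1}$. The reduction can then be restarted indefinitely.

\begin{proof}[Proof of Theorem~\ref{Thm:Infimum}]
One direction is Lemma~\ref{Lem:Below}(\ref{B:dis}). For the other, suppose that $P\leW\ACCN^\beta$ for all countable $\beta$, and let
\[
W_\beta=\{s: s\text{ is a position and }P[s]\leW\ACCN^\beta\}.
\]
These sets are countable, decrease with $\beta$, and contain $(\lambda,\lambda)$. So there is a countable $\alpha\geq1$ with $W_\alpha=W_{\alpha+1}$. Call this set $W$. For each $s\in W$ write $X_s=\dom(P[s])$, and fix $\Phi_s,\Psi_s$ reducing $P[s]$ to $\ACCN^{\alpha+1}$.

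\medskip\noindent\emph{Committed output.}
Let $s=(\sigma,\rho)\in W$, $p\in X_s$ and $n,t\in\N$. Consider
\[
E_s(p,n,t)=\bigl\{\Psi_s(p',y): p'\in X_s\cap\cone{p|_t},\ y\in\ACCN^{\alpha+1}(\Phi_s(p'))\cap\cone{n\hash^t}\bigr\}.
\]
This is a subset of $\cone\rho$. It is nonempty, since $\alpha\geq1$ ensures that every instance of $\ACCN^{\alpha+1}$ has a solution extending $n\hash^t$. Let $g_s(p,n,t)$ be the longest string of length at most $|\rho|+t$ that is an initial segment of every element of $E_s(p,n,t)$. Then:
\begin{enumerate}
\item[(i)] $\rho\sqsubset g_s(p,n,t)\sqsubset g_s(p,n,t+1)$, and $g_s(p,n,t)$ depends on $p$ only through $p|_t$.
\item[(ii)] If $\Phi_s(p)$ does not reject $n$, then $\bigcup_t g_s(p,n,t)=\Psi_s(p,n\hash^\N)\in P(p)$.
\end{enumerate}
Property (i) holds because $E_s(p,n,t)$ shrinks as $t$ grows. Property (ii) holds because $n\hash^\N$ is then a solution to $\Phi_s(p)$ and $\Psi_s$ is continuous at $(p,n\hash^\N)$.

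\medskip\noindent\emph{Restarting.}
Suppose that $\Phi_s(p)$ rejects $n$ at time $j$. Let $\sigma'\sqsubset p$ be the shortest string of length at least $\max(|\sigma|,j)$ with $\Phi_s(X_s\cap\cone{\sigma'})\subset\cone{\hash^jn}$. Put $\rho'=g_s(p,n,j)$. We call $s'=(\sigma',\rho')$ the \emph{successor} of $s$ along $p$.

\begin{Claim}
We have $s'\in W$. Moreover, every $p'\in\dom(P)\cap\cone{\sigma'}$ yields the same $j$, $n$ and $s'$ as $p$.
\end{Claim}
\begin{proof}[Proof of Claim]
The second assertion follows from the minimality of $\sigma'$ and from (i). For the first, write $\Phi_s(p')=\hash^jn\,w(p')$ for $p'\in\dom(P)\cap\cone{\sigma'}$. If $y\in\ACCN^\alpha(w(p'))$, then $n\hash^jy$ is a solution to $\Phi_s(p')$, and so
\[
\Psi_s(p',n\hash^jy)\in P(p')\cap E_s(p,n,j)\subset P(p')\cap\cone{\rho'}.
\]
Thus $P[s']\leW\ACCN^\alpha$, that is, $s'\in W_\alpha=W$.
\end{proof}

\noindent\emph{The forward function.}
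The \emph{run} of $p\in\dom(P)$ starts at $s_0=(\lambda,\lambda)$. If $\Phi_{s_i}(p)=\hash^\N$, it stops at $s_i$. Otherwise $\Phi_{s_i}(p)$ rejects some $n_i$ at some time $j_i$, and $s_{i+1}$ is the successor of $s_i$ along $p$. By the claim, each $s_i$ is in $W$, and all points of the neighborhood $X_{s_i}$ of $p$ have the same run up to $s_i$. By (i), the second coordinates of the $s_i$ form an increasing sequence of strings. Let
\[
\Phi(p)=\hash^{j_0}n_0\,\hash^{j_1}n_1\cdots,
\]
followed by $\hash^\N$ if the run stops. If the run of $p$ is infinite, then $\Phi$ is continuous at $p$ because each finite part of the run is locally constant. If the run stops at $s_i$, then continuity at $p$ follows from this and the continuity of $\Phi_{s_i}$.

\medskip\noindent\emph{The backward function.}
Let $q\in\DIS(\Phi(p))$, so that $q\neq n_0n_1\cdots$. The \emph{index} of $(p,q)$ is the least $i$ such that $n_i$ is undefined or different from $q(i)$. Then $s_i$ is defined and $\Phi_{s_i}(p)$ does not reject $q(i)$. Put
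\[
\Psi(p,q)=\Psi_{s_i}(p,q(i)\hash^\N).
\]
This belongs to $P(p)$ by (ii).

It remains to prove that $\Psi$ is continuous at $(p,q)$. Write $s=s_i$ and $n=q(i)$, and fix $t$. Every $(p',q')\in\dom(\Psi)$ close enough to $(p,q)$ satisfies
\[
p'\in X_s\cap\cone{p|_t},\qquad \Phi_s(p')|_t=\Phi_s(p)|_t,\qquad q'|_{i+1}=q|_{i+1}.
\]
We show that $g_s(p,n,t)\sqsubset\Psi(p',q')$ for all such pairs, which suffices by (ii). If $\Phi_s(p')$ does not reject $n$, then $(p',q')$ has index $i$, and $\Psi(p',q')$ extends $g_s(p',n,t)=g_s(p,n,t)$. Suppose instead that $\Phi_s(p')$ rejects $n$ at time $j$. Then $j\geq t$, because $\Phi_s(p)$ does not reject $n$. The index of $(p',q')$ is greater than $i$, so $\Psi(p',q')$ extends the second coordinate of the successor of $s$ along $p'$. That coordinate is $g_s(p',n,j)$, which extends $g_s(p,n,t)$ by (i).
\end{proof}

\section{Discontinuity on Tame Sets}\label{Sec:Tame}
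\subsection{Problems Above No \texorpdfstring{$\ACCN^\alpha$}{ACCN-alpha}}

We first show that a problem above no member of the hierarchy is below a densely realized problem. No assumption on the domain is needed. The following lemma isolates the successor step of Mourad's construction of reductions \cite[Section~4.2]{Mourad}, which in turn extends the argument of Pauly and Sold\`a \cite{PS}.

\begin{Lemma}\label{Lem:Step}
Let $p\in\dom(P)$ and let $\alpha$ be countable. Suppose that every $q\in P(p)$ has an initial segment $\rho$ such that
\begin{equation}\label{eq:step}
\ACCN^\alpha\leW P[\sigma,\rho]\quad\text{for all }\sigma\sqsubset p.
\end{equation}
Then $\ACCN^{\alpha+1}\leW P$ by a forward function that sends $\hash^\N$ to $p$.
\end{Lemma}
\begin{proof}
If $P(p)=\emptyset$, use the constant forward function with value $p$. Otherwise, list the strings satisfying \eqref{eq:step} as $\rho_0,\rho_1,\dots$, with repetitions if necessary. Let $\Phi_{j,n},\Psi_{j,n}$ reduce $\ACCN^\alpha$ to $P[p|_j,\rho_n]$. Define
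\[
\Phi(\hash^\N)=p,\qquad\Phi(\hash^jnw)=\Phi_{j,n}(w).
\]
This is continuous, since $\Phi_{j,n}$ takes values in $\cone{p|_j}$.

Given an instance $x$ and $q\in P(\Phi(x))$, let $m$ be least such that $x(m)\neq\hash$ or $\rho_m\sqsubset q$. Such an $m$ exists, by the hypothesis in the case $x=\hash^\N$, and it is a locally constant function of $(x,q)$. Put
\[
\Psi(x,q)=\begin{cases}
(x(m)+1)\hash^\N&\text{if }x(m)\neq\hash,\\
m\hash^\N&\text{if $x(m)=\hash$ and $x$ does not reject $m$,}\\
m\hash^j\,\Psi_{j,m}(w,q)&\text{if $x(m)=\hash$ and $x=\hash^jmw$.}
\end{cases}
\]
In the first two cases $x$ does not reject the first entry of the output. In the third, $q\in P(\Phi_{j,m}(w))\cap\cone{\rho_m}$, so $\Psi_{j,m}(w,q)\in\ACCN^\alpha(w)$. Hence $\Psi(x,q)$ is a solution to $x$.

Where $x\neq\hash^\N$, the case and its parameters are locally constant, so $\Psi$ is continuous there. For each $t$, all outputs near a pair $(\hash^\N,q)$ begin with $m\hash^t$. So $\Psi$ is continuous at such pairs too.
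\end{proof}

A problem $K$ is \emph{lower semicontinuous} if, for every string $\rho$, the set $\{p:K(p)\cap\cone\rho\neq\emptyset\}$ is open in $\dom(K)$.

\begin{Proposition}\label{Prop:Submap}
Suppose that there is no countable $\alpha$ with $\ACCN^\alpha\leW P$. Then there is a lower semicontinuous $K$ with $\dom(K)=\dom(P)$ and $\emptyset\neq K(p)\subset P(p)$ for all $p$.
\end{Proposition}
\begin{proof}
Call a position $s$ \emph{hard} if $\ACCN^\beta\leW P[s]$ for some countable $\beta$, and \emph{easy} otherwise. There are countably many positions and the hierarchy is decreasing. So there is a single countable $\alpha$ with $\ACCN^\alpha\leW P[s]$ for all hard $s$. For $p\in\dom(P)$ define
\begin{align*}
T_p&=\{\rho:(\sigma,\rho)\text{ is easy for some }\sigma\sqsubset p\},\\
K(p)&=\{q\in P(p):\text{every initial segment of $q$ is in }T_p\}.
\end{align*}
By hypothesis $\lambda\in T_p$. The set $T_p$ is closed under initial segments, because $P[\sigma,\rho']\leW P[\sigma,\rho]$ when $\rho'\sqsubset\rho$. The condition $\rho\in T_p$ is open in $p$. It therefore suffices to prove that
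\[
K(p)\cap\cone\rho\neq\emptyset\iff\rho\in T_p .
\]

The implication from left to right is immediate. For the converse, let $(\sigma,\rho)$ be easy with $\sigma\sqsubset p$, and suppose that $K(p)\cap\cone\rho=\emptyset$. Put $P'=P[\sigma,\rho]$. Every $q\in P'(p)$ has an initial segment $\rho'\notin T_p$, and $\rho'$ extends $\rho$ because $\rho\in T_p$. For any $\sigma'\sqsubset p$ we have $P'[\sigma',\rho']=P[\sigma'',\rho']$, where $\sigma''$ is the longer of $\sigma$ and $\sigma'$. The position $(\sigma'',\rho')$ is hard, since $\rho'\notin T_p$. So Lemma~\ref{Lem:Step} applies to $P'$ and gives $\ACCN^{\alpha+1}\leW P'$. This contradicts the choice of $(\sigma,\rho)$ as an easy position.
\end{proof}

\begin{Lemma}\label{Lem:Dense}
Let $K$ be lower semicontinuous with nonempty solution sets. There is a continuous $\Psi:\dom(K)\times\B\to\B$ such that
\[
R(p)=\{z\in\B:\Psi(p,z)\in K(p)\}
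\]
is dense for each $p\in\dom(K)$. In particular, $K$ reduces to the densely realized problem $R$, which has the same domain.
\end{Lemma}
\begin{proof}
Call $(\sigma,\rho)$ \emph{safe} if $K(p)$ meets $\cone\rho$ for every $p\in\dom(K)\cap\cone\sigma$. Enumerate the safe positions as $(\sigma_k,\rho_k)$, $k\in\N$. By lower semicontinuity, if $K(p)$ meets $\cone\rho$, then $(\sigma,\rho)$ is safe for all long enough $\sigma\sqsubset p$.

Given $p$ and $z$, we define strings $\tau_i$ of length $i$ such that $K(p)$ meets $\cone{\tau_i}$. Let $\tau_0=\lambda$. Given $\tau_i$, there are infinitely many $k$ such that $\sigma_k\sqsubset p$ and $\rho_k$ extends $\tau_i$ by one entry. Take the least such $k\geq z(i)$ and let $\tau_{i+1}=\rho_k$. Put $\Psi(p,z)=\bigcup_i\tau_i$. Each $\tau_i$ is determined by $z|_i$ and a finite part of $p$, so $\Psi$ is continuous.

To prove density, fix $p$ and the first $i$ entries of $z$. These determine $\tau_i$. Choose $q\in K(p)\cap\cone{\tau_i}$. For $m\geq i$, let $z(m)$ be an index $k$ with $\sigma_k\sqsubset p$ and $\rho_k=q|_{m+1}$. Then $\Psi(p,z)=q$, so $z\in R(p)$.
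\end{proof}

\subsection{Densely Realized Problems on Tame Sets}

A solver of a densely realized problem can abandon one solution for another without retracting any output. On a tame set, finitely many such changes are enough.

\begin{Proposition}\label{Prop:Tame}
A set $A\subset\B$ is tame if and only if every densely realized problem with domain $A$ is continuous.
\end{Proposition}
\begin{proof}
($\implies$): Let $R$ be densely realized with domain $A$. For each string $\rho$ choose a function $f_\rho$ on $A$ with $f_\rho(p)\in R(p)\cap\cone\rho$. Apply tameness to the single function $p\mapsto(f_\rho(p))_\rho$. We obtain relatively closed sets $A_0,A_1,\dots$ covering $A$ such that every $f_\rho|_{A_n}$ is continuous.

Fix $p\in A$. Let $n_t$ be the least $n$ such that $A_n$ meets $\cone{p|_t}$. Since the $A_n$ are closed, $n_t$ is eventually equal to the least $n$ with $p\in A_n$. Starting from $\tau_{-1}=\lambda$, define for $t\geq 0$
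\[
\rho_t=\begin{cases}\tau_{t-1}&\text{if $t=0$ or }n_t\neq n_{t-1},\\ \rho_{t-1}&\text{otherwise,}\end{cases}
\]
and let $\tau_t$ be the longest string of length at most $t$ that is an initial segment of every element of the nonempty set $f_{\rho_t}(A_{n_t}\cap\cone{p|_t})$.

We have $\tau_{t-1}\sqsubset\tau_t$. In the first case this holds because all values of $f_{\rho_t}$ extend $\rho_t=\tau_{t-1}$. In the second it holds because the set of values has not grown. For large $t$ the pair $(n_t,\rho_t)$ has a constant value $(n,\rho)$ with $p\in A_n$. By continuity of $f_\rho|_{A_n}$,
\[
F(p):=\bigcup_t\tau_t=f_\rho(p)\in R(p).
\]
Each $\tau_t$ depends only on $p|_t$, so $F$ is a continuous realizer of $R$.

($\impliedby$): Let $f:A\to\B$, where the values of $f$ contain no $\hash$. The problem
\[
R(p)=\{v\,\hash\,f(p): v\in(\N\cup\{\hash\})^{<\N}\}
\]
is densely realized, so it has a continuous realizer $F$. Let $A_n$ be the set of $p$ such that $F(p)(n)=\hash$ and $F(p)(m)\neq\hash$ for all $m>n$. These sets are closed in $A$ and cover it. On $A_n$, the value $f(p)$ is obtained from $F(p)$ by deleting $n+1$ entries, so $f|_{A_n}$ is continuous.
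\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Problems}]
(\ref{P:acc})$\implies$(\ref{P:countable}): By \eqref{eq:restrict}, $P$ is discontinuous on the range of the forward function, which is countable.

(\ref{P:countable})$\implies$(\ref{P:tame}): Countable sets are tame.

(\ref{P:tame})$\implies$(\ref{P:dense}): Suppose that $P\leW R$ with forward function $\Phi$, where $R$ is densely realized. If $A\subset\dom(P)$ is tame, then $R\circ(\Phi|_A)$ is continuous by Proposition~\ref{Prop:Tame}. By \eqref{eq:restrict}, so is $P|_A$.

(\ref{P:dense})$\implies$(\ref{P:acc}): If (\ref{P:acc}) fails, then Proposition~\ref{Prop:Submap} and Lemma~\ref{Lem:Dense} give $P\leW K\leW R$ with $R$ densely realized.

(\ref{P:acc})$\implies$(\ref{P:closed}): This is Lemma~\ref{Lem:Below}(\ref{B:closed}).

(\ref{P:closed})$\implies$(\ref{P:acc}): Suppose that (\ref{P:acc}) fails and that $Q\leW P$ has closed solution sets. Then Proposition~\ref{Prop:Submap} and Lemma~\ref{Lem:Dense} apply to $Q$. They give a continuous $\Psi$ such that each set $\{z:\Psi(p,z)\in Q(p)\}$ is dense. Each of these sets is also closed, hence equal to $\B$. So $p\mapsto\Psi(p,0^\N)$ is a continuous realizer of $Q$.
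\end{proof}

Together with Theorem~\ref{Thm:Mourad}(\ref{M:main}), this shows that a discontinuous problem with tame domain is already discontinuous on a countable compact set. The theorem also localizes to points.

\begin{Corollary}\label{Cor:Pointwise}
Let $A\subset\dom(P)$ be tame and let $p$ be a point of discontinuity of $P|_A$. Then $\ACCN^\alpha\leW P$ for some countable $\alpha$, by a forward function that sends $\hash^\N$ to $p$.
\end{Corollary}
\begin{proof}
For each $\sigma\sqsubset p$, the problem $P[\sigma,\lambda]$ is discontinuous on the tame set $A\cap\cone\sigma$, so it lies above some $\ACCN^\beta$. One countable $\beta$ works for all $\sigma$. Apply Lemma~\ref{Lem:Step} with $\rho=\lambda$.
\end{proof}

By \cite[Theorem~2]{Mourad}, the conclusion says that $p$ is a discontinuity of countable rank in the sense of that paper.

\begin{Corollary}\label{Cor:Selection}
A set $A\subset\B$ is tame if and only if every lower semicontinuous map from $A$ to the nonempty subsets of $\B$ has a continuous selection.
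\end{Corollary}
\begin{proof}
Densely realized problems are lower semicontinuous, so this follows from Lemma~\ref{Lem:Dense} and Proposition~\ref{Prop:Tame}.
\end{proof}

\section{Least Discontinuous Problems}\label{Sec:Least}

Write $\Disc(A)$ for the class of discontinuous problems with domain $A$.

\subsection{Weak Problems with a Prescribed Domain}

We need two ways to construct weak members of $\Disc(A)$. The first copies the hierarchy onto $A$.

\begin{Lemma}\label{Lem:Copy}
If $\alpha$ is countable and $A^{(\alpha)}\neq\emptyset$, then there is a continuous $h:A\to\dom(\ACCN^\alpha)$ such that $\ACCN^\alpha\circ h$ is discontinuous. In particular, some member of $\Disc(A)$ is below $\ACCN^\alpha$.
\end{Lemma}
\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ take the constant function. Let $\alpha>0$ and $p\in A^{(\alpha)}$. For each $\beta<\alpha$, the point $p$ is a limit of other points of $A^{(\beta)}$. So we can choose $0=t_0<t_1<\cdots$ such that each set
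\[
A_j=(A\cap\cone{p|_{t_j}})\setminus\cone{p|_{t_{j+1}}}
\]
meets $A^{(\ell_\alpha(j))}$. The $A_j$ are clopen in $A$ and partition $A\setminus\{p\}$. By induction there are continuous $h_j$ on $A_j$ such that $\ACCN^{\ell_\alpha(j)}\circ h_j$ is discontinuous. Let $n_0,n_1,\dots$ list every number infinitely often, and put
\[
h(p)=\hash^\N,\qquad h(a)=\hash^jn_j\,h_j(a)\quad\text{for }a\in A_j .
\]
This function is continuous.

Suppose that $F$ is a continuous realizer of $\ACCN^\alpha\circ h$, and let $n=F(p)(0)$. Choose $j$ with $n_j=n$, so large that $F(a)$ begins with $n$ for all $a\in A_j$. For these $a$ the instance $h(a)$ rejects $n$. Hence $F(a)=n\hash^{k_a}y_a$ with $y_a\in\ACCN^{\ell_\alpha(j)}(h_j(a))$. The function $a\mapsto y_a$ is continuous, contrary to the choice of $h_j$.
\end{proof}

The second is a Bernstein-style recursion. Brattka \cite{Brattka} uses such constructions for $Q=\DIS$.

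\begin{Proposition}\label{Prop:Continuum}
Let $|A|=\cc$ and let $Q$ be any discontinuous problem. Then $Q\not\leW P$ for some densely realized $P\in\Disc(A)$.
\end{Proposition}
\begin{proof}
List the continuous functions $A\to\B$ as $F_\xi$, $\xi<\cc$. List as $(\Phi_\xi,\Psi_\xi)$, $\xi<\cc$, the pairs in which $\Phi_\xi:\dom(Q)\to A$ is continuous and $\Psi_\xi$ is a continuous function from a $G_\delta$ subset of $\B\times\B$ to $\B$. Every continuous partial function into $\B$ extends continuously to a $G_\delta$ set \cite[Theorem~3.8]{Kechris}. So any reduction of $Q$ to a problem with domain $A$ is witnessed by a pair on this list.

At stage $\xi<\cc$ we make the following choices.
\begin{enumerate}
\item Choose $y_\xi\in\B$ different from $F_\eta(a_\eta)$ for all $\eta<\xi$.
\item Choose $x_\xi\in\dom(Q)$ such that $\Psi_\xi(x_\xi,y_\xi)$ is undefined or not in $Q(x_\xi)$. This is possible because otherwise $x\mapsto\Psi_\xi(x,y_\xi)$ would be a continuous realizer of $Q$. Put $b_\xi=\Phi_\xi(x_\xi)$.
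\item Choose $a_\xi\in A$ different from $a_\eta$ for all $\eta<\xi$ and from $b_\eta$ for all $\eta\leq\xi$.
\end{enumerate}
Let $P(a_\xi)=\B\setminus\{F_\xi(a_\xi)\}$, and let $P(a)=\B$ for all other $a\in A$. No $F_\xi$ realizes $P$, so $P\in\Disc(A)$.

If $b_\xi=a_\eta$, then $\eta<\xi$, and therefore $y_\xi\neq F_\eta(a_\eta)$. So $y_\xi\in P(\Phi_\xi(x_\xi))$ for every $\xi$. By the choice of $x_\xi$, the pair $(\Phi_\xi,\Psi_\xi)$ does not reduce $Q$ to $P$.
\end{proof}

\subsection{The Classification of Domains}

\begin{proof}[Proof of Theorem~\ref{Thm:Domains}]
Theorem~\ref{Thm:Problems} gives (\ref{D:tame})$\implies$(\ref{D:acc}), and Lemma~\ref{Lem:Below} gives (\ref{D:acc})$\implies$(\ref{D:dis}).

Assume (\ref{D:dis}). Then $|A|<\cc$ by Proposition~\ref{Prop:Continuum}. If $A$ is not tame, Proposition~\ref{Prop:Tame} gives a densely realized $R\in\Disc(A)$, and $\DIS\leW R$ by assumption. The range $Z\subset A$ of the forward function is an analytic set of size less than $\cc$. By the perfect set theorem for analytic sets \cite{Kechris}, $Z$ is countable. So $R|_Z$ is continuous by Proposition~\ref{Prop:Tame}. But $\DIS\leW R|_Z$ by \eqref{eq:restrict}, a contradiction.

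The last assertion of the theorem is Corollary~\ref{Cor:q0}.
\end{proof}

The next theorem contains Theorem~\ref{Thm:Least}.

\begin{Theorem}\label{Thm:Bounds}
Let $A\subset\B$ be nonempty.
\begin{enumerate}
\item\label{L:max} If $A$ is scattered and its greatest rank is $\alpha$, then $\Disc(A)$ has a least member, which is equivalent to $\ACCN^\alpha$.
\item\label{L:limit} If $A$ is scattered and its ranks have a supremum $\gamma$ that is not attained, then $\Disc(A)$ has no least member. Its greatest lower bound is $\bigsqcap_{\beta<\gamma}\ACCN^\beta$.
\item\label{L:kernel} If $A$ is not scattered, then $\Disc(A)$ has no least member, and each of its lower bounds is below $\DIS$. The greatest lower bound is $\DIS$ if $A$ is tame, and is $\id$ if $|A|=\cc$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(\ref{L:max}) Every member of $\Disc(A)$ is above $\ACCN^\alpha$ by Theorem~\ref{Thm:Mourad}(\ref{M:main}). Some member is below it by Lemma~\ref{Lem:Copy}.

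(\ref{L:limit}) Let $P\in\Disc(A)$. By Theorem~\ref{Thm:Mourad}(\ref{M:point}) it has a point of discontinuity, which has some rank $\beta<\gamma$ in $A$. Then $P$ is discontinuous on the relatively open set $A\setminus A^{(\beta+1)}$, in which all ranks are at most $\beta$. So $\ACCN^\beta\leW P$. Conversely, by Lemma~\ref{Lem:Copy}, each $\ACCN^\beta$ with $\beta<\gamma$ is above a member of $\Disc(A)$. Hence $\Disc(A)$ and $\{\ACCN^\beta:\beta<\gamma\}$ have the same lower bounds. A least member $P$ would satisfy $\ACCN^\beta\leW P\leW\ACCN^{\beta+1}$ for some $\beta<\gamma$, contrary to Theorem~\ref{Thm:Mourad}(\ref{M:chain}).

(\ref{L:kernel}) Let $Q$ be a lower bound of $\Disc(A)$. No derivative of $A$ is empty, so Lemma~\ref{Lem:Copy} gives $Q\leW\ACCN^\alpha$ for every countable $\alpha$. By Theorem~\ref{Thm:Infimum}, $Q\leW\DIS$. If $A$ is tame, then $\DIS$ is itself a lower bound by Theorem~\ref{Thm:Domains}, and so it is the greatest one.

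If $|A|<\cc$, then $Q\notin\Disc(A)$ by Lemma~\ref{Lem:SmallDIS}. If $|A|=\cc$, then $Q$ is continuous by Proposition~\ref{Prop:Continuum}. In that case again $Q\notin\Disc(A)$, and $\id$ is the greatest lower bound.
\end{proof}

\begin{Remark}
Instances without solutions matter here only when $A$ is discrete. For $\alpha\geq1$, every instance of the problem in Lemma~\ref{Lem:Copy} has a solution, and the same is true in Proposition~\ref{Prop:Continuum}. So for non-discrete $A$ the theorem also holds under the usual convention that all instances are solvable.
\end{Remark}

\section{Concluding Remarks}
\subsection{Borel Problems}

Proposition~\ref{Prop:Continuum} uses the axiom of choice, but the absence of a least problem on a copy of the rationals is already visible among Borel problems.

\begin{Proposition}
Let $A\subset\B$ be nonempty and Borel. The members of $\Disc(A)$ with Borel graph have a least element if and only if $A$ is uncountable or is scattered with a point of greatest rank. For uncountable $A$ the least degree is that of $\DIS$.
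\end{Proposition}
\begin{proof}
Suppose that $A$ is countable. The problems of Lemma~\ref{Lem:Copy} have open solution sets, hence Borel graphs. They are the only members of $\Disc(A)$ constructed in the proof of Theorem~\ref{Thm:Bounds} for countable $A$, so that proof applies unchanged.

Suppose that $A$ is uncountable, and let $P\in\Disc(A)$ have Borel graph. We may assume that all its instances are solvable. In the Wadge game for $P$, Player~II has a winning strategy if and only if $P$ is continuous, and Player~I has one if and only if $\DIS\leW P$ \cite{NP,Brattka}. The game is Borel and hence determined, so $\DIS\leW P$.

It remains to find a Borel problem with domain $A$ equivalent to $\DIS$. Let $C$ be the set of $x$ with $x(i)\in\{\hash,0,\dots,i\}$ for all $i$. Delaying each number by enough $\hash$'s shows that $\DIS\eqW\DIS|_C$. The set $C$ is a Cantor set. So $A$ contains a copy of $C$, and this copy is a retract of $\B$ \cite{Kechris}. We obtain a continuous $h:A\to C$ with a continuous right inverse. Then $\DIS\circ h$ has Borel graph and is equivalent to $\DIS$.
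\end{proof}

\subsection{Ranks and Represented Spaces}

Mourad \cite[Section~6.2]{Mourad} also defines a rank relative to a representation $\delta$, in which other names of the same point are disregarded. In particular, a represented space has relative rank~$1$ if all its non-isolated names denote one point, there is at least one such name, and each is a limit of names of other points. He reports an example of Goh showing that a discontinuous problem on a space of relative rank~$1$ need not lie above $\ACCN^1$. The names in that example have ordinary rank at most~$2$, so it does lie above $\ACCN^2$. In fact, relative rank~$1$ implies no lower bound beyond discontinuity. As usual, a problem $Q$ on $(X,\delta)$ is identified with $Q\circ\delta$.

\begin{Proposition}
Let $P$ be discontinuous, with all instances solvable. There is a discontinuous $Q\leW P$ whose domain is a countable represented space of relative rank~$1$.
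\end{Proposition}
\begin{proof}
Regard $A=\dom(P)$ as a set of sequences without $\hash$, and let $T$ be the set of their finite initial segments. Represent $X=T\cup\{*\}$ by $\delta(\sigma\hash^\N)=\sigma$ for $\sigma\in T$ and $\delta(p)=*$ for $p\in A$. The names $\sigma\hash^\N$ are isolated and each $p\in A$ is a limit of them, so the relative rank is~$1$. Put
\[
Q(*)=\{(p,q):p\in A,\ q\in P(p)\},\qquad Q(\sigma)=\{(p,q)\in Q(*):\sigma\sqsubset p\}.
\]
Let $r$ fix each $p\in A$ and send $\sigma\hash^\N$ to some point of $A\cap\cone\sigma$. Then $r$ is continuous, and together with $(x,q)\mapsto(r(x),q)$ it reduces $Q$ to $P$.

Suppose that $F$ is a continuous realizer of $Q\circ\delta$. For $p\in A$, the pair $F(p)=\lim_tF(p|_t\hash^\N)$ has first coordinate $p$. Its second coordinate is therefore in $P(p)$, so $P$ is continuous, a contradiction.
\end{proof}

Taking $P=\DIS$ and applying Theorem~\ref{Thm:Problems}, we get a discontinuous problem of relative rank~$1$ that lies above no $\ACCN^\alpha$.

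\subsection{Small Sets That Are Not Tame}

If $\qq=\cc$, for instance under the continuum hypothesis or Martin's axiom, then every set is tame or has size $\cc$. Theorem~\ref{Thm:Bounds} then gives the greatest lower bound of $\Disc(A)$ for all nonempty $A$. If $\qq<\cc$, there are also sets of size less than $\cc$ that are not tame. For these we have shown that $\Disc(A)$ has no least member and that all its lower bounds are strictly below $\DIS$. We leave the following open.

\begin{Question}
Is it provable in ZFC that, if $A$ is not tame, then every lower bound of $\Disc(A)$ is continuous?
\end{Question}

\end{document}
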